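# Scalar Instability and the Standard-Siren Signal of Lorentz Violation in Bumblebee Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** An evolving timelike vacuum expectation value (VEV) in Bumblebee gravity changes the damping of gravitational waves and can be sought with standard sirens. A recent Einstein Telescope forecast reaches $\Delta\ell_0\simeq0.028$ on the Lorentz-violating parameter, while GW170817 and the known stability conditions leave the window $-6\times10^{-15}\lesssim\ell_0\le0$. We show that the scalar sector restricts this window much more strongly. We derive the exact linear perturbation equations for dust and an arbitrary smooth potential, and prove that every slowly varying background with small $\ell_0<0$ is unstable. The short-wavelength growth rate is of order $H_0/\sqrt{|\ell_0|}$, and exceeds $8\times10^6H_0$ throughout the window. Such a background is viable only if the instability lies beyond the range of validity of the action. If the action holds up to the wavenumber of a 100 Hz wave and $\xi^2b^2\le8\pi G$, the evolution index $\beta$ must satisfy $|\ell_0\beta|\lesssim9\times10^{-41}$. For $\beta=2$ this is 26 orders of magnitude stronger than the GW170817 limit. A VEV held exactly constant by a Lagrange multiplier escapes the bound, but produces no signal in the distance-redshift relation.

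## I. Introduction

Lorentz symmetry can be broken spontaneously when a tensor field acquires a vacuum expectation value (VEV) [1]. In Bumblebee gravity this field is a vector $B_\mu$ [2]. Its coupling to curvature alters the speed of gravitational waves (GWs) and, if the VEV evolves, their damping. Standard sirens [3] are sensitive to the second effect, because it separates the GW and electromagnetic luminosity distances [4].

Both effects are controlled by one dimensionless quantity $\ell$, with present value $\ell_0$. Lai et al. [5] combined the speed measurement from GW170817 [6] with the requirement that vector perturbations be free of tachyons, and obtained $-6\times10^{-15}\lesssim\ell_0\le0$. Banerjee et al. [7] then forecast the reach of the Einstein Telescope (ET) for a constant VEV (Case I) and for $\ell=\ell_0(1+z)^{-\beta}$ (Case II). They found $\Delta\ell_0\simeq0.028$ and $\Delta\beta\simeq2$. Direct tests of the speed can do better. The absence of gravitational Cherenkov radiation from extragalactic cosmic rays [8], and forecasts based on arrival-time delays [9,10], reach the $10^{-19}$ level at best.

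The consistency of the model has also been questioned. Van de Bruck et al. [11] and Nilsson [12] showed that the curvature coupling introduces an extra scalar degree of freedom on cosmological backgrounds. Khodadi and Firouzjaee [13] reported ghost and tachyonic behavior in the early Universe. Other recent studies concern the flat-space Hamiltonian [14] and the post-Newtonian limit [15], and longitudinal-mode instabilities are familiar from related vector theories [16,17]. To our knowledge, the growth rate of the coupled scalar modes in the presence of matter has not been obtained, nor used to limit the siren signal.

Here we compute that rate and control the error in it. The same mass that fixes the GW damping turns out to fix the scale at which an instability begins. Stability on a given range of scales therefore bounds the damping, independently of the form of the potential.

Section II sets up the background and the GW observables. Section III derives the perturbation equations. Section IV states the growth result and applies it to the two cases, and Sec. V concludes. The appendices contain the check of the constraints and the proof of the growth estimate. We set $c=1$ and use the signature $(-,+,+,+)$. Numerical values assume $H_0=67.64\ \mathrm{km\,s^{-1}\,Mpc^{-1}}$ and $\Omega_m=0.3$, as in Ref. [7].

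## II. Bumblebee cosmology and gravitational-wave propagation

### A. Cosmological background

The action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{R+\xi B^\mu B^\nu R_{\mu\nu}}{2\kappa}-\frac14B_{\mu\nu}B^{\mu\nu}-V(B_\mu B^\mu)\right]+S_m , \tag{1}
$$

where $\kappa=8\pi G$ and $B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$. The potential is any smooth function and includes the cosmological constant. Matter is minimally coupled dust of density $\rho$. For a timelike field with $B_\mu B^\mu=-b^2$, we define

$$
\ell=\xi b^2,\quad r=1-\ell,\quad \sigma=\frac{\xi\ell}{\kappa}\ge0,\quad U(\ell)=2\kappa V,\quad \beta=\frac{d\ln|\ell|}{d\ln a}. \tag{2}
$$

The index $\beta$ may depend on time. On a flat FLRW background the field equations, derived in Sec. III A, are

$$
3rH^2-\tfrac32H\dot\ell=\kappa\rho+\tfrac12U, \tag{3a}
$$
$$
-2r\dot H+\tfrac12(\ddot\ell+H\dot\ell)=\kappa\rho, \tag{3b}
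$$
$$
U_\ell=-3(\dot H+H^2), \tag{3c}
$$

where the subscript denotes $d/d\ell$. They combine to $3(\ddot\ell+3H\dot\ell)+4rU_\ell+2U=2\kappa\rho$. Differentiating this relation gives

$$
m^2\dot\ell=-2H\kappa\rho-\frac{d}{dt}(\ddot\ell+3H\dot\ell),\qquad m^2\equiv\tfrac13\left(4rU_{\ell\ell}-2U_\ell\right). \tag{4}
$$

### B. Constant and evolving VEV

Equation (4) shows that $\ell$ cannot be constant when $\rho\ne0$ and the potential is smooth, as also noted in Ref. [11]. Case I is the limit $m\to\infty$, in which the potential is replaced by a Lagrange multiplier.

We call a background *slowly varying* on a compact time interval if $H>0$ and, for some constant $c_0$,

$$
\frac{H^2}{c_0}\le-\dot H\le c_0H^2,\quad |\ddot H|\le c_0H^3,\quad \left|\frac{d^j\ell}{dt^j}\right|\le c_0|\ell|H^j,\quad \left|\frac{dm^2}{dt}\right|\le c_0H|m^2|, \tag{5}
$$

with $j=1,2,3$. From now on $\ell<0$, which is the branch selected in Refs. [5,7], and $|\ell|$ is sufficiently small in terms of $c_0$. Equations (3b) and (4) then give

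$$
\mu^2\equiv\frac{4\dot H}{3\ell}\simeq\frac{2\kappa\rho}{3|\ell|},\qquad m^2\simeq\frac{3\mu^2}{\beta}, \tag{6}
$$

with relative corrections $O(\ell)$. In particular, $\beta$ never vanishes and $|m|\gtrsim\mu\gg H$. Reading a scalar mass from the density-driven evolution of a field is familiar from chameleon models [18].

Case II belongs to this class. Given $\ell=\ell_0(1+z)^{-\beta}$ with $\beta\neq0$, Eq. (3b) determines $H$, Eq. (3a) determines $U$, and Eq. (3c) follows. The expansion is that of $\Lambda$CDM up to $O(\ell)$. On $0\le z\le2$, a single $c_0$ serves for all small $\ell_0$ and for the whole prior range $-3\le\beta\le5$ of Ref. [7].

### C. GW propagation and luminosity distance

Tensor modes have kinetic coefficient $G_T=1-\ell$ and speed $c_T=G_T^{-1/2}$ [5,11]. Following Ref. [7], we describe the damping by a friction parameter $\nu$ and a distance factor $\mathcal R$,

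$$
\nu=\frac{d\ln G_T}{d\ln a}=-\frac{\beta\ell}{r}\simeq\frac{2\kappa\rho}{m^2},\qquad \mathcal R(z)=\sqrt{\frac{G_T(0)}{G_T(z)}} . \tag{7}
$$

The last form of $\nu$ follows from Eq. (6). A lower bound on $m$ is thus an upper bound on the siren signal.

## III. Perturbation equations and methodology

### A. Field equations

For scalar perturbations we choose the time slices orthogonal to the vector, so that $B^\mu=b\,n^\mu$ with $n^\mu$ the unit normal. The lapse is $N=1+\alpha$, the spatial metric is $\gamma_{ij}=a^2e^{2\zeta}\delta_{ij}$, and the shift is a gradient. This fixes the gauge completely at nonzero wavenumber. A prime denotes $n^\mu\partial_\mu$, and $D_i$ is the spatial covariant derivative.

We use the identity
$$R_{nn}=K^2-K_{ij}K^{ij}+\nabla_\mu(D^\mu\ln N-Kn^\mu)$$
and integrate by parts. The gravitational part of Eq. (1) becomes

$$
\frac1{2\kappa}\int d^4x\,N\sqrt\gamma\left[r(K_{ij}K^{ij}-K^2)+{}^{(3)}\!R+K\ell'-D^i\ln N\,D_i\ell+\kappa E_iE^i-U\right], \tag{8}
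$$

where $E_i=N^{-1}D_i(Nb)$. At first order $E_i=(\xi b/\kappa)D_i\phi$, with
$$2\sigma\phi=\delta\ell+2\ell\alpha .$$
The dust velocity is $u_\mu=-\partial_\mu(t+v)$.

We vary the lapse, the conformal factor of $\gamma_{ij}$, and the shift. Dropping terms quadratic in the shear or in spatial gradients, we obtain

$$
{}^{(3)}\!R+D^2\ell-2\ell D^2\phi=2\kappa\rho+U+K\ell'-\tfrac23rK^2, \tag{9a}
$$
$$
{}^{(3)}\!R-4D^2\alpha+4rK'+2rK^2-4K\ell'-3\ell''=3U, \tag{9b}
$$
$$
2rR_{in}=2\kappa\rho D_iv-D_i\ell'-HD_i\ell . \tag{9c}
$$

The vector equation is $\nabla_\mu B^{\mu\nu}+(\xi/\kappa)R^{\mu\nu}B_\mu=2V_{,B^2}B^\nu$, with $B_{\mu\nu}=E_\mu n_\nu-n_\mu E_\nu$. Its normal and spatial projections are

$$
R_{nn}=U_\ell+D^2\phi, \tag{9d}
$$
$$
\partial_t(ab\,D_i\phi)=ab\,R_{in}. \tag{9e}
$$

The Raychaudhuri identity and the dust equations complete the system:

$$
K'+\tfrac13K^2=D^2\alpha-R_{nn},\qquad \rho'+\rho(K-D^2v)=0,\qquad \dot v=\alpha . \tag{10}
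$$

At zeroth order these equations reproduce Eq. (3).

Next we subtract Eq. (9a) from Eq. (9b), eliminate $K'$ with Eqs. (10) and (9d), and use $2\ell D^2\alpha=2\sigma D^2\phi-D^2\ell$. This gives

$$
3(\ell''+K\ell')-D^2\ell+4rU_\ell+2U+2fD^2\phi=2\kappa\rho,\qquad f\equiv2-3\ell+2\sigma . \tag{11}
$$

### B. A closed system

Let $k\propto1/a$ be the physical wavenumber. For any scalar $X$, write $[X]=\delta X-\dot Xv$. Since $\dot v=\alpha$, we have $[X']=d[X]/dt$. We define

$$
\chi=[\ell],\qquad \Delta=[\ln\rho],\qquad y=-2\ell v .
$$

The continuity equation then reads $[K]=-\dot\Delta-k^2v$, and the remaining equations are

$$
3(\ddot\chi+3H\dot\chi)+(k^2+3m^2)\chi-k^2(2f\phi-\beta Hy)=2\kappa\rho\Delta+3\dot\ell\dot\Delta, \tag{12a}
$$
$$
\dot\phi+\left(1+\tfrac12\beta\right)H\phi=\tfrac34\mu^2y-\frac{\dot\chi+H\chi}{2r}, \tag{12b}
$$
$$
\dot y=\tfrac12\beta Hy+\chi-2\sigma\phi, \tag{12c}
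$$
$$
\ddot\Delta+2H\dot\Delta=U_{\ell\ell}\chi-k^2\phi . \tag{12d}
$$

Equation (12a) is the linearization of Eq. (11). Equation (12b) combines Eqs. (9c), (9e) and (3b). Equation (12c) is $\dot v=\alpha$, and Eq. (12d) is the Raychaudhuri identity with Eq. (9d).

This system is exact in $\ell$, $\sigma$ and $k$. Appendix A shows that each of its solutions extends to a solution of all the linearized field equations.

### C. Separating the time scales

We introduce

$$
F=\frac1f\left[\frac{\beta Hy}{2}-\frac{2\kappa\rho\Delta+3\dot\ell\dot\Delta}{2k^2}\right],\qquad Q=\phi+\frac{\chi}{2r}-F . \tag{13}
$$

Equations (12a)–(12c) become, still without approximation,

$$
\begin{aligned}
\ddot\chi+3H\dot\chi+\omega_\chi^2\chi&=\tfrac23fk^2Q,\\
\dot Q&=\tfrac34\mu^2y+e_Q,\\
\dot y&=(1+\sigma/r)\chi-2\sigma Q+e_y,
\end{aligned} \tag{14}
$$

where

$$
e_Q=-\left(1+\tfrac12\beta\right)H\phi-\frac{H\chi}{2r}+\frac{\dot\ell\chi}{2r^2}-\dot F,\qquad e_y=\tfrac12\beta Hy-2\sigma F . \tag{15}
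$$

The principal part describes two coupled oscillators, with frequencies and coupling

$$
\omega_\chi^2=m^2+\frac{k^2}{3}\left(1+\frac fr\right),\qquad \omega_B^2=\tfrac32\sigma\mu^2,\qquad J^2=\frac f2\left(1+\frac\sigma r\right)\mu^2k^2 . \tag{16}
$$

With frozen coefficients, a solution proportional to $e^{\Gamma t}$ would satisfy

$$
(\Gamma^2+\omega_\chi^2)(\Gamma^2+\omega_B^2)=J^2 . \tag{17}
$$

This equation has exactly one positive root $\Gamma^2$ whenever

$$
\mathcal D\equiv J^2-\omega_\chi^2\omega_B^2=\frac{\mu^2}{2}\left[(2-3\ell+\sigma)k^2-3\sigma m^2\right] \tag{18}
$$

is positive. For finite $m$, this is always the case at large $k$.

## IV. Results and discussion

### A. Growth of scalar perturbations

The root of Eq. (17) also governs the full time-dependent system. We say that a perturbation *grows at rate* $\Gamma$ on $[t_1,t_2]$ if the norm of some solution increases by at least

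$$
C^{-1}\exp\int_{t_1}^{t_2}(\Gamma-CH)\,dt . \tag{19}
$$

Here $C$ depends only on $c_0$. The norm is a quadratic form in the perturbations whose coefficients change on the Hubble time. Appendix B defines it and proves the following three statements for every slowly varying background with small $\ell<0$.

**(i) Short wavelengths.** For every $\xi<0$, all modes of sufficiently large $k$ grow at the rate $\Gamma_\infty$, where

$$
\Gamma_\infty^2=\frac32\,\frac{r(f-\sigma)}{r+f}\,\mu^2\simeq\frac{2+\sigma}{3+2\sigma}\,\frac{\kappa\rho}{|\ell|}. \tag{20}
$$

**(ii) Finite wavelengths.** Let $\sigma\le1$. Suppose that throughout the interval $k\ge2\sqrt\sigma\,m$ if $m^2>0$, or $k\ge2|m|$ if $m^2<0$, and that the positive root of Eq. (17) satisfies $\Gamma\ge CH$. Then the mode grows at rate $\Gamma$. No solution grows by more than $C\exp\int(\Gamma+CH)dt$, so the rate is sharp up to $O(H)$.

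**(iii) Homogeneous perturbations.** If $m^2<0$, then for every $\xi<0$ the background is unstable within the FLRW family, with spatial curvature allowed, at the rate $|m|$.

Statement (iii) is the analogue of the Dolgov–Kawasaki instability of $f(R)$ gravity [19]. Statements (i) and (ii) show that taking $m^2>0$ does not restore stability.

To leading order in $\ell$, $\Gamma_\infty$ lies between $\sqrt3\mu/2$ and $\mu$. At the present epoch

$$
\frac{\mu}{H_0}\simeq\sqrt{\frac{2\Omega_m}{|\ell_0|}}\ge1.0\times10^7 \tag{21}
$$

throughout the GW170817 window. The $e$-folding time is therefore below 1700 years, and it shortens as $|\ell_0|$ decreases. If Eq. (1) is taken to hold on all scales, no slowly varying background with a smooth potential and $-6\times10^{-15}\le\ell_0<0$ is stable.

This conclusion differs from that of Ref. [5], where $b$ is held constant. Note that $\Gamma/k\to0$ as $k\to\infty$, so a small-scale test based on sound speeds alone cannot detect the growing mode.

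### B. Case I: constant Bumblebee VEV

For $m\to\infty$ at fixed $k$, the slow root of Eq. (17) tends to $\Gamma^2=-\omega_B^2$. This is an oscillation, with $\omega_B^2\simeq-\xi\rho>0$. Our argument therefore does not bound $\ell_0$ in the Lagrange-multiplier model.

That model, however, leaves no trace in the distance-redshift relation. It has $\nu=0$, and Eq. (3b) integrates to

$$
H^2=\frac{\kappa\rho}{3(1-\ell_0)}+\text{const}.
$$

This is exactly the $\Lambda$CDM form. The factor $1-\ell_0$ is absorbed into $\Omega_m$, and a constant rescaling of siren distances is absorbed into $H_0$.

A stiff but smooth potential only moves the instability to shorter scales. For $V=\tfrac\lambda2(B_\mu B^\mu+b_*^2)^2$ one has $m^2\simeq8\kappa\lambda/3\xi^2$. For $\sigma\ll1$, Eq. (18) then changes sign at $k\simeq2\sqrt\lambda\,b$, and the theory must be cut off near this wavenumber.

### C. Case II: evolving Bumblebee VEV

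Suppose now that the action is trusted only for $k\le k_{\max}$. We impose the very weak condition that no perturbation in this range grows faster than $10^6H$. We take $-3\le\beta\le5$, as in Ref. [7], and $\sigma\le1$. The latter condition allows $|\xi|/\kappa$ as large as $1.6\times10^{14}$ anywhere in the window. In the numerical values below we neglect relative corrections $O(\ell)$, and the term $CH$ of Eq. (19) in comparison with $10^6H$.

For $\beta<0$, Eq. (6) gives $m^2<0$ and $|m|\ge\mu$. Statement (iii) and Eq. (21) exclude this branch for any $k_{\max}$.

For $\beta>0$, $|\ell|$ decreases toward the past, so $\mu\ge10^7H$ at all redshifts considered. Take any $k\ge2m$. Equations (6), (16) and (18) give

$$
\mathcal D\ge\mu^2k^2,\qquad \omega_\chi^2\le\tfrac{23}{12}k^2,\qquad \omega_B^2\le\tfrac32\mu^2,\qquad \mu^2\le\tfrac5{12}k^2 .
$$

Equation (17) can be written as $\Gamma^4+(\omega_\chi^2+\omega_B^2)\Gamma^2=\mathcal D$. At $\Gamma^2=\mu^2/3$, its left side is at most $\tfrac{193}{216}\mu^2k^2<\mathcal D$. Hence $\Gamma>\mu/\sqrt3>5\times10^6H$.

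By statement (ii), all such modes must lie beyond the cutoff, so $2m\ge k_{\max}$. Equation (7) then yields our main bound,

$$
\boxed{\;0<\nu(z)\lesssim\frac{8\kappa\rho}{k_{\max}^2}=24\,\Omega_m(1+z)^3\left(\frac{H_0}{k_{\max}}\right)^2\;} \tag{22}
$$

At $z=0$ it bounds $\nu_0\simeq|\ell_0|\beta$. Integrating over redshift gives

$$
0<\ln\mathcal R(z)\lesssim4\,\Omega_m\left[(1+z)^3-1\right]\left(\frac{H_0}{k_{\max}}\right)^2 . \tag{23}
$$

Neither result assumes a power law for $\ell(z)$.

For moderate $\xi$, the index $\beta$ is also bounded on its own. When $\sigma\ll1$ and $k\ll m$, Eq. (17) reduces to

$$
\Gamma^2\simeq\frac{\beta}{3}k^2-|\xi|\rho . \tag{24}
$$

This is a gradient instability whose strength does not depend on $\ell_0$.

Let $|\xi|/\kappa\le10^{11}$, and consider the present-day mode with $\beta k^2/3=1.3\times10^{12}H_0^2$. It has $k^2\le0.013\,m^2$ and $\omega_B^2\le9\times10^{10}H_0^2$, so it meets the conditions of statement (ii). Equation (17) gives $\Gamma>10^6H_0$. This mode must lie beyond the cutoff, and so

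$$
\beta(z=0)\lesssim4\times10^{12}\left(\frac{H_0}{k_{\max}}\right)^2 \tag{25}
$$

for every nonzero $\ell_0$ in the window.

### D. What standard sirens can test

The GW170817 limit and the ET forecast both apply Eq. (1) to waves of about 100 Hz. Its use at these frequencies is itself an assumption [20], and extending the same assumption to the scalar sector gives $k_{\max}^{-1}\simeq480$ km. Table I lists the resulting bounds, along with those for much lower cutoffs.

**Table I.** Upper limits for an evolving VEV. The column for $|\ell_0|$ assumes $\beta=2$, as do the conversions to $\nu_0$ and $\mathcal R$ in the first two rows. The first row is a forecast $1\sigma$ width. The stability limits in the last column require $|\xi|/\kappa\le10^{11}$.

| Input | $\lvert\ell_0\rvert$ | $\nu_0$ | $\mathcal R(2)-1$ | $\beta$ |
|---|---|---|---|---|
| ET distances [7] | $0.028$ | $0.06$ | $0.012$ | $\simeq2$ |
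| GW170817 [5,6] | $6\times10^{-15}$ | $1.2\times10^{-14}$ | $3\times10^{-15}$ | none |
| $k_{\max}^{-1}=1$ pc | $2\times10^{-19}$ | $4\times10^{-19}$ | $2\times10^{-18}$ | $2\times10^{-7}$ |
| $k_{\max}^{-1}=1$ au | $5\times10^{-30}$ | $9\times10^{-30}$ | $4\times10^{-29}$ | $5\times10^{-18}$ |
| $k_{\max}=2\pi\times100$ Hz | $5\times10^{-41}$ | $9\times10^{-41}$ | $4\times10^{-40}$ | $5\times10^{-29}$ |

At $\beta=2$, the last row improves on GW170817 by 26 orders of magnitude. It improves on the Cherenkov limit and the arrival-time forecasts [8–10] by more than 20. The fiducial point of Ref. [7], $(\ell_0,\beta)=(-6\times10^{-15},2)$, is already excluded by modes with $k^{-1}\simeq180$ pc.

These are consistency bounds rather than measurements, and their scope is limited in three ways.

1. They concern linear perturbations of slowly varying FLRW solutions, with matter treated as dust down to the chosen scale. We have not determined the nonlinear end state.
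2. They constrain the product $\ell_0\beta$. For a nearly constant VEV whose instability lies beyond the cutoff, speed measurements remain the relevant test of $\ell_0$.
3. We have not analyzed $\ell_0>0$, which Ref. [5] excludes through the vector sector.

## V. Conclusions

We have derived the exact scalar perturbation equations of single-coupling Bumblebee cosmology with dust. On the branch $\ell_0<0$, previously regarded as stable, every slowly varying solution with a smooth potential has modes that grow at a rate of order $H/\sqrt{|\ell|}$. Reducing the Lorentz-violating coupling makes this growth faster.

The instability can be pushed beyond a cutoff only by making the scalar heavy, and this suppresses the GW friction through $\nu\simeq2\kappa\rho/m^2$. Under the conditions of Sec. IV C, a cutoff at or above the 100 Hz wavenumber requires $|\ell_0\beta|\lesssim9\times10^{-41}$. The distance factor then differs from unity by at most about $4\times10^{-40}$ out to $z=2$. The evolving-VEV signal is thus about 25 orders of magnitude smaller than GW170817 alone permits. A detection of anomalous GW damping by ET could not be attributed to these backgrounds.

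## Appendix A: The constraints

Given a solution of Eq. (12), the definitions in Sec. III determine $\alpha$, $\delta\ell$, $\delta\rho$ and $\delta K$. We define $\zeta$ by Eq. (9a), using ${}^{(3)}\!R=-4D^2\zeta$. We then choose the shift to reproduce $\delta K$. Equations (9d), (10) and (11) now hold, and hence so does Eq. (9b). Equation (12b) is only one combination of Eqs. (9c) and (9e), so we must show that these hold separately.

Let $\mathcal C=D^2(\delta\ell-4\zeta-2\ell\phi)$ denote the left side of Eq. (9a). Differentiating the right side, and using Eqs. (9d), (10) and (11), gives

$$
\dot{\mathcal C}+2H\mathcal C=D^2\left[2\kappa\rho v+(\dot\ell-4rH)(\alpha-\phi)+H(\delta\ell-2f\phi)\right]. \tag{A1}
$$

Set $P=(ab)^{-1}\partial_t(ab\phi)$ and use $2\ell\alpha=2\sigma\phi-\delta\ell$. Equation (A1) becomes

$$
4(\dot\zeta-H\alpha)=\delta(\ell')+H\delta\ell-2\kappa\rho v-2\ell P . \tag{A2}
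$$

Equation (12b) states that $2rP=2\kappa\rho v-\delta(\ell')-H\delta\ell$. The right side of Eq. (A2) therefore equals $-2P$. The Codazzi relation $R_{in}=-2D_i(\dot\zeta-H\alpha)$ now gives $R_{in}=D_iP$, which establishes both Eq. (9e) and Eq. (9c). For $k\ne0$, the traceless spatial equation follows from the Bianchi identity.

## Appendix B: Proof of the growth estimates

In this appendix, $\lesssim$ denotes an inequality between absolute values, up to a constant depending only on $c_0$. The symbol $\asymp$ denotes such an inequality in both directions. Equations (3)–(6) give

$$
\kappa\rho\asymp H^2,\qquad |\ell|\asymp H^2/\mu^2,\qquad \mu\lesssim|m|,\qquad U_{\ell\ell}\lesssim|m^2| .
$$

### 1. An invariant cone

We use a standard argument from the theory of exponential dichotomies [21]. Let $Y=(Y_1,Y_\perp)$ obey

$$
\dot Y_1=\Gamma Y_1+e_1,\qquad \dot Y_\perp=AY_\perp+e_\perp . \tag{B1}
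$$

Assume that $Y_\perp\cdot AY_\perp\le\tfrac12\Gamma|Y_\perp|^2$, $|e|\le C_1H|Y|$ and $\Gamma>4C_1H$. On the surface $|Y_\perp|=|Y_1|\ne0$,

$$
\frac12\frac{d}{dt}\left(Y_1^2-|Y_\perp|^2\right)\ge\left(\tfrac12\Gamma-2C_1H\right)Y_1^2>0 .
$$

A nonzero solution that starts with $Y_\perp=0$ therefore stays in the cone $|Y_\perp|\le|Y_1|$. Inside the cone, $d\ln|Y_1|/dt\ge\Gamma-\sqrt2C_1H$. Every solution also satisfies $d\ln|Y|/dt\le\Gamma+C_1H$. It remains to put Eq. (12) in the form (B1).

### 2. Finite wavelengths

Write $\omega=\omega_\chi$. The hypotheses of statement (ii) imply

$$
\omega^2\asymp k^2+|m^2|,\qquad \sigma\omega^2\lesssim k^2,\qquad \mathcal D\asymp J^2\asymp\mu^2k^2 .
$$

The matrix

$$
M=\begin{pmatrix}\omega^2&-J\\-J&\omega_B^2\end{pmatrix}
$$

has eigenvalues $-\Gamma^2$ and $\omega_+^2$, with $\omega^2\le\omega_+^2\le\omega^2+\omega_B^2+J$. Since $\Gamma^2\omega_+^2=\mathcal D$, we obtain

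$$
\omega_+\asymp\omega,\qquad \Gamma\asymp\mu k/\omega,\qquad \Gamma\lesssim\min(\mu,k). \tag{B2}
$$

By Eq. (5), the logarithmic derivatives of $\omega$, $\omega_B$, $J$ and $\mathcal D$ are $O(H)$. The same is then true of $\omega_+$ and $\Gamma$.

Set $Q=sx$ and $y=4sp/(3\mu^2)$, with $s=3J/(2fk^2)\asymp\mu/k$. Equation (14) becomes

$$
\begin{aligned}
\ddot\chi&=-\omega^2\chi+Jx-3H\dot\chi,\\
\dot x&=p+O(H)x+e_Q/s,\\
\dot p&=J\chi-\omega_B^2x+O(H)p+3\mu^2e_y/(4s).
\end{aligned} \tag{B3}
$$

The norm is

$$
\mathcal E^2=\omega^2\chi^2+\dot\chi^2+\Gamma^2x^2+p^2+\frac{H^2}{\omega^2}\left(\Gamma^2\Delta^2+\dot\Delta^2\right). \tag{B4}
$$

With $u=\omega\mathcal E/k^2$, Eq. (B2) gives

$$
Q,\ \chi\lesssim u,\qquad y\lesssim\frac{u}{\Gamma},\qquad \Delta\lesssim\frac{k^2u}{H\Gamma},\qquad \dot\Delta\lesssim\frac{k^2u}{H}. \tag{B5}
$$

We now bound the remainders in turn.

- Since $|\ell|\lesssim H/\Gamma$, Eq. (13) gives $F\lesssim(H/\Gamma)u$, and hence $\phi\lesssim u$.
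- Equations (12c) and (12d) give $\dot y\lesssim u$ and $\ddot\Delta\lesssim k^2u$. The second estimate uses $U_{\ell\ell}\chi\lesssim\omega\mathcal E=k^2u$.
- Each term of $\dot F$ is bounded by one of $H^2y$, $H\dot y$, $H^3\Delta/k^2$, $H^2\dot\Delta/k^2$ and $H\ell\ddot\Delta/k^2$. Thus $\dot F\lesssim Hu$, and $e_Q\lesssim Hu$.

It follows that

$$
\frac{\Gamma e_Q}{s}\lesssim H\mathcal E,\qquad \frac{\mu^2e_y}{s}\lesssim\left(1+\frac{\sigma\omega^2}{k^2}\right)H\mathcal E\lesssim H\mathcal E,\qquad \frac H\omega\ddot\Delta\lesssim H\mathcal E . \tag{B6}
$$

Finally, we diagonalize $M$ by setting

$$
q_+=\chi\cos\theta-x\sin\theta,\qquad q_-=\chi\sin\theta+x\cos\theta,\qquad \tan\theta=\frac{J}{\omega^2+\Gamma^2}.
$$

The same rotation of $(\dot\chi,p)$ defines $\pi_\pm$. Because $\sin\theta\lesssim\Gamma/\omega$ and $\dot\theta\lesssim H\Gamma/\omega$, the vector

$$
Y=\left(\Gamma q_-+\pi_-,\ \Gamma q_--\pi_-,\ \omega_+q_+,\ \pi_+,\ \frac{H\Gamma\Delta}{\omega},\ \frac{H\dot\Delta}{\omega}\right)
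$$

has $|Y|\asymp\mathcal E$ and obeys Eq. (B1) with $e\lesssim H|Y|$. The matrix $A$ has three blocks: $-\Gamma$, an antisymmetric block, and $\left(\begin{smallmatrix}0&\Gamma\\0&0\end{smallmatrix}\right)$. Its symmetric part is at most $\Gamma/2$. This proves statement (ii).

### 3. Short wavelengths

Fix the background, with any value of $\sigma$, and let $k\to\infty$. Define

$$
Z=\chi-\frac{2fk^2}{3\omega^2}Q+\frac{i\dot\chi}{\omega},\qquad w=\left(Q,\ y,\ \frac{\Delta}{k^2},\ \frac{\dot\Delta}{k^2}\right).
$$

By Eqs. (12d) and (14), $\dot Z+i\omega Z$ and $\dot w$ are real-linear in $(Z,w)$. Their coefficients are bounded in $C^1$, uniformly for large $k$.

Take $Z=0$ and a fixed $w$ initially. Gronwall's inequality bounds $Z$, $w$ and $\dot w$ uniformly in $k$. In the integral equation for $Z$, the terms containing $w$ carry the phase $e^{i\int\omega\,dt}$, and one integration by parts shows that they are $O(1/k)$. A second use of Gronwall's inequality gives $Z=O(1/k)$.

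Hence $w$ converges uniformly to a solution of the reduced system in which $\chi=2frQ/(r+f)$. That system is

$$
\dot Q=\tfrac34\mu^2y+e_Q,\qquad \dot y=\frac{2r(f-\sigma)}{r+f}Q+e_y,\qquad \frac{d}{dt}\frac{\dot\Delta}{k^2}=-\phi ,
$$

with $\phi=rQ/(r+f)+F$. Its principal rate is $\Gamma_\infty\asymp\mu$. We take

$$
Y=\left(Q+\frac{3\mu^2y}{4\Gamma_\infty},\ Q-\frac{3\mu^2y}{4\Gamma_\infty},\ \frac{H\Gamma_\infty\Delta}{k^2},\ \frac{H\dot\Delta}{k^2}\right).
$$

The bounds (B5) hold with $u=|Y|$ and $\Gamma=\Gamma_\infty$. Since $\sigma<f/2$, we have $\sigma F\lesssim(H/\mu)u$ and $\sigma\phi\lesssim u$, uniformly in $\sigma$. The estimates following Eq. (B5) then give $e_Q\lesssim Hu$ and $\mu e_y\lesssim Hu$.

Equation (B1) therefore applies to the reduced system. Uniform convergence proves statement (i), in the norm $(|Y|^2+|Z|^2)^{1/2}$.

### 4. Homogeneous perturbations

For FLRW perturbations, Eq. (9a) only fixes the spatial curvature. The variables $\chi$ and $\Delta$ obey Eqs. (12a) and (12d) with $k=0$. For $m^2<0$, take

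$$
Y=\left(|m|\chi+\dot\chi,\ |m|\chi-\dot\chi,\ H\Delta,\ H\dot\Delta/|m|\right).
$$

Equation (4) gives $m^2\dot\ell\lesssim H^3$. Consequently $\kappa\rho\Delta$, $\dot\ell\dot\Delta$ and $HU_{\ell\ell}\chi/|m|$ are all $O(H|Y|)$. The system has the form (B1) with $\Gamma=|m|$, which proves statement (iii).
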